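# Prompt delay with counters: solving WMSO+U delay games with arbitrary lookahead

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klein and Zimmermann proved that Prompt-LTL delay games are 3EXPTIME-complete, with triply exponential bounds on the lookahead and on the scope of the prompt operator. We extend their theorem to specifications that combine Prompt-LTL with arbitrary max-automata, the automata for the logic WMSO+U. The complexity, the scope and the initial lookahead remain triply exponential. The main step solves a problem stated as open in their paper: WMSO+U delay games are decidable with respect to arbitrary lookahead. For max-automata this problem is 2EXPTIME-complete.

## 1. Introduction

### Setting

A *delay function* is a map $f:\mathbb N\to\mathbb N\setminus\{0\}$. In round $t$ of the delay game $\Gamma_f(L)$, Player I appends $f(t)$ letters to a word $\alpha$, and then Player O appends one letter to a word $\beta$. She wins if $(\alpha,\beta)\in L\subseteq(\Sigma_I\times\Sigma_O)^\omega$. The function $f$ is *constant* if $f(t)=1$ for all $t>0$. It is *unbounded* if the lookahead $\Lambda_f(t)=f(0)+\dots+f(t)-t$ tends to infinity.

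*Prompt-LTL* [10] is LTL in negation normal form with an additional operator $\mathbf F_P$. Under a bound $b$, the formula $\mathbf F_P\psi$ says that $\psi$ holds within $b$ steps.

A *max-automaton* is a complete deterministic automaton with counters, initially zero. Transitions carry sequences of operations $c:=c+1$, $c:=0$ and $c:=\max(c',c'')$. Acceptance is a Boolean combination of statements "$c$ is bounded along the run". These automata are effectively equivalent to weak monadic second-order logic with the unbounding quantifier, WMSO+U [1].

### Best previous results

- Deciding whether O wins for some $f$ is EXPTIME-complete for deterministic parity automata, and hard already for safety automata [8]. It is EXPTIME-complete for parity automata with costs [16] and 2EXPTIME-complete for deterministic weak Muller automata [14].
- For Prompt-LTL, deciding whether O wins for some $f$ and $b$ is 3EXPTIME-complete. Triply exponential $b$ and $f(0)$ are sufficient and in general necessary [9].
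- For max-automata, Zimmermann [15] proved decidability *for constant delay functions only*. He also proved that unbounded lookahead can be necessary, and that its growth rate is irrelevant once $f(0)$ is large enough. His algorithm solves a delay-free game through Bojańczyk's decidability theorem for WMSO+U with path quantifiers [2], and comes with no elementary time bound.

Decidability for max-automata with arbitrary lookahead is left open in [15] and [9]. We know of no subsequent solution.

### New results

A *specification* $\Phi$ is a positive Boolean combination of Prompt-LTL formulas and max-automata. Since max-automata are closed under complement, the automata may also be negated. Let $L(\Phi,b)$ be the language obtained by evaluating all Prompt-LTL formulas with bound $b$.

For example, $\Phi$ can require that urgent requests are answered promptly, and that other requests have bounded waiting times on every play where the environment's outages have bounded length.

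**Theorem 1.** Deciding whether O wins $\Gamma_f(L(\Phi,b))$ for some $f$ and $b$ is 3EXPTIME-complete. There is $D\le 2^{2^{2^{O(|\Phi|)}}}$ such that, if she does, then she wins with $b=8D$ for every unbounded $f$ with $f(0)\ge 2D$.

The complexity theorem of [9] is the case without automata. The lower bounds of [9] show that the triple exponentials are unavoidable. By [15], "unbounded" cannot be replaced by "constant".

**Theorem 2.** Let $\mathcal A$ be a max-automaton with $n$ states and $k\geq1$ counters. Whether O wins $\Gamma_f(L(\mathcal A))$ for some $f$ is decidable in time
$$|\mathcal A|^{O(1)}\cdot 2^{\,n^2\,2^{\mathrm{poly}(k)}}.$$
The problem is 2EXPTIME-complete, and EXPTIME-complete for each fixed $k$. The same statements hold if $f$ is required to be constant.

Consequently, it is decidable whether a WMSO+U-definable relation has a continuous uniformization. We also need an elementary algorithm for games without delay.

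**Theorem 3.** A game on a finite graph $G$, with a winning condition given by a max-automaton $\mathcal A$ with $k$ counters, can be solved in time $(|G|\cdot|\mathcal A|)^{\mathrm{poly}(k)}$.

### Method and sources

With unbounded lookahead, a single block of input can produce arbitrarily large counter values, and each player wants some values small and others large. We show that $k+2$ orders of magnitude suffice to describe a block. The thresholds between them change during the play. A latest appearance record controls these changes so that the abstract play determines exactly which counters are unbounded.

Games played on descriptions of blocks come from [7, 8]. Section 4 adapts Simon's stabilization method [13] and Colcombet's powerset construction for stabilization monoids [4]. Several orders of magnitude also appear in Colcombet's magnitude logic [5]. The truncation arguments of Sections 5.3 and 6.3 follow [15], and the copying of configurations in Section 7 follows [8, 9].

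We use standard facts on parity games and latest appearance records [6]. We also use that a Büchi automaton with $t$ states has an equivalent deterministic parity automaton with $2^{O(t\log t)}$ states and $O(t)$ priorities [11].

## 2. Preliminaries

### 2.1 Uniformizers

The *outcomes* of a map $g:\Sigma_I^\omega\to\Sigma_O^\omega$ are the words $(\alpha,g(\alpha))$. A *uniformizer* of $L$ is a continuous $g$ with all outcomes in $L$. By compactness, a continuous $g$ has a *modulus* $\eta$: the first $\eta(t)$ input letters determine the first $t$ output letters. Hence O wins $\Gamma_f(L)$ for some $f$ if and only if $L$ has a uniformizer [7].

### 2.2 Matrices

Let $R$ be a set of $d$ *registers*, and $C\subseteq R$ a set of $k$ *outputs*. We use $R\times R$ matrices over $\mathbb N\cup\{-\infty\}$ with the max-plus product. A matrix $A$ is *admissible* if every column has a finite entry and $A(c,c)\ge0$ for all $c\in C$. Admissible matrices are closed under products. We write $\min(A,t)$ for entrywise truncation.

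A sequence $(A_t)$ of admissible matrices defines *values*
$$\nu_0(r)=0,\qquad \nu_{t+1}(r')=\max_r\big(\nu_t(r)+A_t(r,r')\big).$$
An *edge of step $t$* is a pair $(r,r')$ with $A_t(r,r')\ge0$, and this entry is its *weight*. A *path* consists of matching edges of consecutive steps and may start at any time. Every path extends backwards to time $0$. So $\nu_t(r)$ is the largest weight of a path ending in $r$ at time $t$.

Let $U((A_t))$ be the set of outputs with unbounded values. Outputs never decrease, so multiplying consecutive matrices together does not change $U$.

A max-automaton with $k$ counters has this form with $d=2k+1$. The registers are the counters, a register that is always zero, and, for each counter $c$, an output $\hat c$ holding the largest value of $c$ so far. Each transition carries an admissible matrix. A run is accepting if and only if $U\in\mathrm{Acc}$, for a family $\mathrm{Acc}\subseteq2^C$.

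Call an output $c$ *heavy* if the edges lying on paths that end in $c$ have unbounded weights.

**Lemma 4.**

(a) An output is in $U((A_t))$ if and only if it is heavy or in $U((\min(A_t,1)))$.

(b) Suppose $\min(A_i,t_i)=\min(A'_i,t_i)$ with $t_i\ge1$ for all $i$. If both sequences have bounded entries, or if $t_i\to\infty$, then $U((A_i))=U((A'_i))$.

*Proof.* (a) The weight of a path is at least its number of positive edges and at least its largest edge weight. It is at most the product of these two numbers.

(b) The two sequences have the same truncation at 1. If entries are bounded, no output is heavy. If $t_i\to\infty$, the same outputs are heavy, since each step has finitely many edges. Apply (a). ∎

### 2.3 Records

A *record* is a pair $(\pi,\lambda)$. Here $\pi(1),\dots,\pi(k)$ lists the outputs, and $\lambda$ gives each register a positive integer *level*. Initially $\pi$ is a fixed list and all levels are 1. Put
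$$T_j(\pi)=\{\pi(j),\dots,\pi(k)\},\qquad T_{k+1}(\pi)=\emptyset .$$

To *inspect* a record, find the least $j\le k$ with $\lambda(\pi(j))>j$. If there is none, do nothing. Otherwise *event $j$* occurs: the output $\pi(j)$ is *moved* to the end of the list, and $\lambda$ is replaced by $\min(\lambda,j)$. Only events smaller than $j$ can change $T_j(\pi)$.

**Lemma 5.** Consider infinitely many inspections, between which only $\lambda$ changes. Let $j$ be the least event that occurs infinitely often, or $k+1$ if there is none. Then $\pi(1),\dots,\pi(j-1)$ are eventually constant, and the outputs moved infinitely often are exactly those in the eventual set $T_j(\pi)$.

*Proof.* Eventually the first $j-1$ positions are untouched. An output in a later position that is never moved again never increases its position. It decreases its position at every event $j$, which cannot happen infinitely often. ∎

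## 3. Games without delay

A *counter game* is played on a finite graph without dead ends. The graph has an initial vertex, and its vertices are divided between O and I. Edges carry admissible matrices with entries in $\{-\infty,0,1\}$. Player O wins a play if its set $U$ belongs to $\mathrm{Acc}$.

**Proposition 6.** A counter game $G$ with $d$ registers can be solved in time $(2^d|G|)^{\mathrm{poly}(d)}$.

Theorem 3 follows by taking the product of the graph with the automaton and truncating at 1, using Lemma 4(b).

*Proof.* We define an $\omega$-regular game $G'$ on the vertices of $G$ paired with records with levels in $\{1,\dots,k+1\}$. The *keeper* of level $j\le k$ is I if $T_j(\pi)\in\mathrm{Acc}$, and O otherwise. Round $t$ transforms $(\pi_t,\lambda_t)$ into $(\pi_{t+1},\lambda_{t+1})$ as follows.

1. The owner of the vertex picks an edge, with matrix $A_t$. Each register $r'$ gets level $\max\{\lambda_t(r):A_t(r,r')\ge0\}$.
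2. First O and then I selects a set of registers, among those whose level that player keeps. Then each selected register goes up one level.
3. The record is inspected.

A path is *$j$-flat* if, at each of its times $t$, its register has $\lambda_t$-level $j$. Level $j\le k$ is *active* if event $j$ occurs infinitely often or there is an infinite $j$-flat path of infinite weight. Let $j^*$ be the least active level, or $k+1$ if there is none. The set $T_{j^*}(\pi)$ is eventually constant, say equal to $T$. Player O wins if and only if $T\in\mathrm{Acc}$. In particular, *the eventual keeper of the least active level loses*.

**Solving $G'$.** Each statement "$j$ is active" is recognized by a Büchi automaton with $O(d)$ states reading rounds. The winning condition is a Boolean combination of these statements and of the Büchi conditions "$T_j(\pi)\in\mathrm{Acc}$ infinitely often". Determinization gives a Muller condition on $O(d^2)$ colors. A latest appearance record then gives a parity game of size $|G|2^{\mathrm{poly}(d)}$ with $\mathrm{poly}(d)$ priorities. Hence $G'$ can be solved in the stated time, and its winner $P$ has a finite-memory winning strategy $\sigma$.

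**Player $P$ also wins $G$.** Player $P$ simulates $G'$ using $\sigma$ and supplies the opponent's selections by the following rule. Let $\theta_j(t)$ be the number of events $\le j$ before round $t$. A register $r$ whose level $j$ is kept by the opponent is selected exactly when $\nu_{t+1}(r)\ge\theta_j(t)$.

Fix a resulting play, with its $j^*$ and $T$. It suffices to prove $U=T$. Choose $t_0$ such that no event smaller than $j^*$ occurs from $t_0$ on.

*Claim A. Suppose that, from some time on, no event $\le j$ occurs and the opponent keeps $j$. Then the $j$-flat paths after that time have bounded weight.*

From that time on, $\theta_j$ is a constant $\theta$. Suppose the last edge of such a path enters $r$ in round $t$. After phase 1, the level of $r$ is at least $j$. Inspection does not lower a level greater than $j$ to $j$. So $r$ had level $j$ and was not selected. The weight of the path is therefore at most $\nu_{t+1}(r)<\theta$.

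*Claim B. For each $j<j^*$, the $j$-flat paths after $t_0$ have bounded weight.*

Use induction on $j$, and let $B\geq 1$ be a bound for all smaller levels. By Claim A we may assume that $P$ keeps $j$ after $t_0$.

Suppose the claim fails. Then there are arbitrarily large sets of times after $t_0$ with two properties:

- At all these times, the position of $G'$ and the memory state of $\sigma$ are the same.
- One $j$-flat path visits the same register at all these times and has positive weight between any two of them.

Color each pair $t<t'$ of these times by the matrices $(F_i)_{i<j}$. Here $F_i(r,r')$ is the largest weight of an $i$-flat path from $r$ at time $t$ to $r'$ at time $t'$, truncated at 1, or $-\infty$ if there is no such path.

Ramsey's theorem gives $B+2$ times all of whose pairs have the same color. Each $F_i$ of this color is idempotent under the truncated product. It has no diagonal entry 1, since that would give an $i$-flat path of weight at least $B+1$.

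Now repeat forever the part of the play between the first two of these times. This gives a play of $G'$ consistent with $\sigma$. It has finitely many events $\le j$, and it has a $j$-flat path of infinite weight.

It has no $i$-flat path of infinite weight for $i<j$. Such a path would visit the same register at two loop boundaries with positive weight in between. That would give a diagonal entry 1 in a truncated power of $F_i$, and hence in $F_i$.

So $j$ is the least active level, and its keeper $P$ loses this play. This contradiction proves Claim B.

*Outputs outside $T$ are bounded.* Such an output stays at a position $j<j^*$. Its level after $t_0$ is at most $j$, since otherwise an event $\le j$ would occur. After $t_0$, the quantity $\min(\lambda_t(r_t),j^*)$ is nondecreasing along every path $(r_t)$. So the part after $t_0$ of a path into this output consists of at most $k$ flat paths of levels below $j^*$, joined by single edges. Claim B bounds its weight.

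*Outputs in $T$ are unbounded.* Here $j^*\le k$. Since $P$ wins the simulated play, the opponent keeps $j^*$ after $t_0$. Event $j^*$ occurs infinitely often, because otherwise Claim A would make $j^*$ inactive. Thus $\theta_{j^*}(t)\to\infty$, and by Lemma 5 every $c\in T$ is moved infinitely often.

Take an event $j^*$ in a round $t\ge t_0$. Immediately afterwards all levels are at most $j^*$. From then on, every register of level greater than $j^*$ has value at least $\theta_{j^*}(t)$. This follows by induction on time: the register either has a predecessor of level greater than $j^*$, or was just selected by the opponent at level $j^*$. When $c$ is next moved, its level exceeds $j^*$, so its value is at least $\theta_{j^*}(t)$. As $t$ can be arbitrarily large, $c$ is unbounded. ∎

## 4. A finite description of input blocks

Fix a max-automaton with state set $Q$, in the matrix form of Section 2.2. Put $m=k+2$.

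A *concrete triple* is $(q,A,q')$, with states $q,q'$ and a matrix $A$. The product $(q,A,q')(q',A',q'')=(q,AA',q'')$ is defined when the middle states agree. A sequence of triples is *composable* if its product is defined. The product of two sets of triples is the set of all defined products.

For $u\in\Sigma_I^+$, let $\mathrm{Beh}(u)$ be the set of triples of the runs on $(u,v)$, over all starting states and all $v\in\Sigma_O^{|u|}$. Then $\mathrm{Beh}(uu')=\mathrm{Beh}(u)\mathrm{Beh}(u')$.

### 4.1 Factorization trees

Let $S$ be a finite semigroup. Let $\gamma$ assign to every idempotent $e$ and every $p\ge3$ an idempotent $\gamma(e,p)\in eSe$. A *$\gamma$-tree* for $w\in S^+$ is an ordered $S$-labelled tree whose leaves spell $w$, with two kinds of inner nodes:

- a node with two children, labelled by the product of their labels;
- a node with $p\ge3$ children that all carry the same idempotent $e$, labelled by $\gamma(e,p)$.

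Simon's theorem [12] says that for $\gamma(e,p)=e$, every word has such a tree of height at most a constant $H_0$ depending only on $S$. We need the following variant; compare [13, 4].

**Lemma 7.** For every $\gamma$, every word has a $\gamma$-tree of height at most $H(S):=|S|(H_0+2)$.

*Proof.* Let $S^1$ be $S$ with an identity adjoined, and define the rank of $x$ as $|xS^1|$. The rank of a product is at most the rank of each factor. An idempotent $e'\in eSe$ different from $e$ has smaller rank than $e$. Indeed $e'S^1\subseteq eS^1$, and equality would give $e=e'z$ for some $z$, whence $e'=e'e=e'z=e$.

We show by induction on $\rho$ that a word $w$ whose letters have rank at most $\rho$ has a $\gamma$-tree of height at most $\rho(H_0+2)$. The case $\rho=0$ is vacuous. Call a factor of $w$ a *drop* if it has a $\gamma$-tree of height at most $H_0$ whose root has rank less than $\rho$.

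A nonempty factor containing no drop has a $\gamma$-tree of height at most $H_0$, namely its Simon tree. Otherwise, relabelling a lowest node of that tree with $\gamma(e,p)\ne e$ would exhibit a drop.

Repeatedly cut off the shortest prefix ending in a drop. This writes $w=y_1z_1\cdots y_tz_ty_{t+1}$, where each $z_i$ is a drop and the possibly empty $y_i$ contain none. If $t=0$ we are done. Otherwise each $y_iz_i$ has a tree of height at most $H_0+1$ with root rank less than $\rho$. Apply the induction hypothesis to the word formed by these roots, substitute the trees, and attach the tree of $y_{t+1}$ if that word is nonempty. ∎

### 4.2 Abstract triples

An *abstract matrix* has entries, called levels, in $\{-\infty,0,1,\dots,m\}$. Products are defined by
$$(MM')(r,r')=\max_z\, M(r,z)\otimes M'(z,r'),$$
where $i\otimes j=\max(i,j)$ if $i,j\ge0$, and $i\otimes j=-\infty$ otherwise. *Abstract triples* $(q,M,q')$ multiply like concrete ones. They form a set $\mathcal X$ of size
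$$N=n^2(m+2)^{d^2}.$$
Adding a zero $\bot$ for undefined products gives a semigroup. Fix the constants
$$H=H(\mathcal X\cup\{\bot\}),\qquad \kappa=\max(2H,6N),\qquad h=\max(H,N+4).$$

Let $e=(q,M,q)$ be idempotent. Call $(r,r')$ *pumpable* if some $z$ satisfies
$$M(r,z)\ge0,\qquad M(z,z)\ge1,\qquad M(z,r')\ge0.$$
For $2\le\ell\le m$, put $e^{[\ell]}=(q,M',q)$, where $M'$ replaces each pumpable entry $M(r,r')$ by $\max(M(r,r'),\ell)$. Then
$$e^{[\ell]}\text{ is idempotent and }\ e\,e^{[\ell]}=e^{[\ell]}=e^{[\ell]}e.\tag{1}$$

To check this, note that $M\le M'$ and that both matrices are finite in the same places. A pumpable pair stays pumpable when extended on either side by a finite entry of $M$, so $M'M'\le M'$. If $z$ witnesses a pumpable pair then $(z,z)$ is pumpable, so $M'\le MM'M$. Thus $M'\le MM'M\le M'M'M'\le M'M'\le M'$, which gives (1).

A *scale* is a sequence of integers $2\le s_1\le\dots\le s_{m-1}$. Put $s_0=1$ and $s_m=\infty$. A value $v$ *$K$-fits* a level $\ell$ at this scale if
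$$v=\ell\in\{-\infty,0\},\qquad\text{or}\qquad \ell\ge1\ \text{ and }\ s_{\ell-1}\le v\le s_\ell^K.$$
A concrete triple $K$-fits an abstract triple if their states agree and all entries $K$-fit. A value may fit several levels, and fitting is preserved when $K$ increases.

An *evaluation tree* at scale $s$ is an ordered $\mathcal X$-labelled tree with two kinds of inner nodes:

- A *product node* has between $2$ and $s_1^\kappa$ children and is labelled by their product.
- An *$\ell$-node*, for $2\le\ell\le m$, has between $s_{\ell-1}+2$ and $s_\ell^\kappa$ children. They all carry the same idempotent $e$, and the node is labelled $e^{[\ell]}$.

**Lemma 8.** Let $K\ge\max(\kappa,d)$. If concrete triples $K$-fit the successive leaves of an evaluation tree of height at most $h$, then their product $2^hK$-fits the root.

*Proof.* It suffices to show that each node at most doubles $K$. Consider a node with $p$ children and an entry $(r,r')$ of its label, of level $j$. The concrete and abstract factors have the same edges and the same positive edges. This settles the case $j\le0$, so assume $j\ge1$. Every edge on a path from $r$ to $r'$ through the $p$ factors has level at most $j$, and hence weight at most $s_j^K$.

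At a product node, some such path has an edge of level $j$. So the concrete entry lies between $s_{j-1}$ and $p\,s_j^K\le s_j^{2K}$.

At an $\ell$-node, let $M$ be the matrix of the children. As $M^p=M$, some path has an edge of level $M(r,r')$. This gives the lower bound if $j=M(r,r')$. Otherwise $j=\ell$, and a path $r,z,\dots,z,r'$ has weight at least $p-2\ge s_{\ell-1}$.

For the upper bound, suppose first that $(r,r')$ is pumpable. Then $j\ge\ell$, so $p\,s_j^K\le s_j^{2K}$. If it is not pumpable, then no path from $r$ to $r'$ has two positive edges leaving the same register, since that register would witness pumpability. The entry is then at most $d\,s_j^K\le s_j^{2K}$. ∎

### 4.3 Sets of abstract triples

Let $E\subseteq\mathcal X$ satisfy $EE=E$, and let $2\le\ell\le m$. Let $Z$ be the closure of $E$ under defined products and under the operations $e\mapsto e^{[j]}$ for $2\le j\le\ell$. Define
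$$E^{[\ell]}=Z\cdot\{e^{[\ell]}:e\in Z\text{ idempotent}\}\cdot Z .$$

The subset $EZ$ of $Z$ contains $E$ and, by (1), is closed under the same operations. So $EZ=Z$, and likewise $ZE=Z$. The set $E^{[\ell]}$ contains each $e^{[\ell]}$ with $e\in Z$ idempotent, and it absorbs multiplication by elements of $Z$. Also $y\,e^{[\ell]}y'=(y\,e^{[\ell]})(e^{[\ell]}y')$. Consequently,
$$E^{[\ell]}\text{ is idempotent and }\ E\,E^{[\ell]}E=E^{[\ell]}.\tag{2}$$

**Lemma 9.** Let $s$ be a scale and let $s_{\ell-1}^\kappa\le p\le s_\ell^\kappa$.

(a) Every composable sequence of $p$ elements of $E$ has an evaluation tree of height at most $h$ with root in $E^{[\ell]}$.

(b) Every element of $E^{[\ell]}$ is the root of an evaluation tree of height at most $h$ with exactly $p$ leaves, all in $E$.

*Proof.* Write $\tau=s_{\ell-1}$.

(a) For an idempotent $e\in\mathcal X$, set $\gamma(e,t)=e^{[j]}$, where $j$ is the largest number in $\{2,\dots,\ell\}$ with $t\ge s_{j-1}+2$. If there is no such $j$, or if $e=\bot$, set $\gamma(e,t)=e$. By (1), Lemma 7 gives a $\gamma$-tree of height at most $H$. The sequence is composable, so $\bot$ does not occur and all labels lie in $Z$.

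This is an evaluation tree. A node with no associated $j$ has at most $s_1+1$ children and is a product node. A node with $j<\ell$ has at most $s_j+1$ children. A node with $j=\ell$ has at most $p$ children.

If there were no $\ell$-node, we would have $p\le(\tau+1)^H<\tau^\kappa$. So there is one, and its label lies in $E^{[\ell]}$. By absorption and (1), so do the labels of all its ancestors.

(b) The closure $Z$ is reached in at most $N$ stages. So each $y\in Z$ is the root of an evaluation tree $\mathcal T_y$ of height at most $N$ with leaves in $E$, built from binary products and from $j$-nodes with exactly $s_{j-1}+2\le\tau^2$ children. This tree has at most $W=\tau^{2N}$ leaves.

Consider an element $y\,e^{[\ell]}y'$, and let $\mathcal T_e$ have $w$ leaves. Since $E=EE$, splitting one leaf into two gives a tree $\mathcal T'_e$ with the same root and $w+1$ leaves.

Subtract from $p$ the numbers of leaves of $\mathcal T_y$ and $\mathcal T_{y'}$, and write the result as $tw+t'$ with $0\le t'<w$. As $p\ge W^3\ge W^2+2W$, we have $t\ge W\ge\max(t',\tau+2)$. Also $t\le p$. So $t'$ copies of $\mathcal T'_e$ and $t-t'$ copies of $\mathcal T_e$ can be the children of an $\ell$-node. Attach $\mathcal T_y$ and $\mathcal T_{y'}$ by two product nodes. The result has $p$ leaves and height at most $N+4$. ∎

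### 4.4 Profiles

For $a\in\Sigma_I$, let $X_a\subseteq\mathcal X$ be $\mathrm{Beh}(a)$ with all entries truncated at 1. Let $\mathcal F$ be the closure of the sets $X_a$ under products and under the operations $E\mapsto E^{[\ell]}$ on idempotents, for $2\le\ell\le m$.

A *profile* is a set $Y E^{[m]}Y'$ with $Y,E,Y'\in\mathcal F$ and $E$ idempotent. Since $|\mathcal F|\le2^N$, the profiles can be computed from the sets $X_a$ in time $2^{O(N)}$.

A word $u$ *$K$-matches* $X\subseteq\mathcal X$ at scale $s$ if

- every element of $\mathrm{Beh}(u)$ $K$-fits some element of $X$, and
- every element of $X$ is $K$-fitted by some element of $\mathrm{Beh}(u)$.

**Proposition 10.** There is a constant $K$ such that the following hold at every scale $s$.

(a) Every profile is $K$-matched by a word of length at least $s_{m-1}$.

(b) Every word of length at least $s_{m-1}^K$ $K$-matches a profile.

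*Proof.* Consider $\mathcal F$-labelled trees whose leaves are the sets $X_a$ for the successive letters of a word $u$. Allow product nodes with at most $s_1^\kappa$ children. Also allow $\ell$-nodes labelled $E^{[\ell]}$, with between $s_{\ell-1}^\kappa$ and $s_\ell^\kappa$ children, all labelled by the idempotent $E$.

Choose $K_0\ge\max(\kappa,d)$ so that $2^{K_0}$ bounds all entries of the automaton's matrices. We claim:

$(*)$ If such a tree has height $t$, then $u$ $2^{ht}K_0$-matches its root.

This holds at leaves. For product nodes it follows from Lemma 8.

At an $\ell$-node, suppose that $u_1,\dots,u_p$ all $K'$-match $E$, where $K'\geq K_0$. An element of $\mathrm{Beh}(u_1\cdots u_p)$ is a product of triples that $K'$-fit a composable sequence in $E$. By Lemmas 9(a) and 8, it $2^hK'$-fits an element of $E^{[\ell]}$.

Conversely, let $x\in E^{[\ell]}$, and take the leaves $x_1,\dots,x_p$ given by Lemma 9(b). For each $i$ choose a triple in $\mathrm{Beh}(u_i)$ that $K'$-fits $x_i$. These triples are composable, and their product $2^hK'$-fits $x$ by Lemma 8. This proves $(*)$.

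Put $H'=\max(|\mathcal F|+3,H(\mathcal F))$ and $K=2^{hH'}K_0$. These numbers do not depend on the scale.

(a) A profile is the value of a term of depth at most $|\mathcal F|+3$ that contains the operation $[m]$. Replace each operation $[\ell]$ by an $\ell$-node with $s_{\ell-1}^\kappa$ copies of its argument. The resulting word has length at least $s_{m-1}$, and $(*)$ applies.

(b) Set $\gamma(E,p)=E$ for $p<s_1^\kappa$, and $\gamma(E,p)=E^{[\ell]}$ for $s_{\ell-1}^\kappa\le p<s_\ell^\kappa$ with $\ell\geq2$. By (2), Lemma 7 gives a tree of height at most $H'$. By $(*)$, the word $K$-matches its root.

Without an $m$-node, the tree would have fewer than $s_{m-1}^{\kappa H'}\le s_{m-1}^K$ leaves. So it has an $m$-node. By (2), the label of this node and the labels of all its ancestors are profiles. ∎

In particular, profiles exist, their matrices are admissible, and every profile contains a triple starting in any given state.

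## 5. The upper bounds of Theorem 2

### 5.1 The profile game

In the game $G_{\mathcal A}$, Player I picks profiles $X_0,X_1,\dots$. After seeing $X_{i+1}$, Player O picks
$$x_i=(q_i,M_i,q_{i+1})\in X_i,$$
where $q_0$ is the initial state and consecutive triples must be composable.

The game maintains a record with levels in $\{1,\dots,m\}$. In *step $i$*, when $x_i$ is chosen, each register $r'$ gets level
$$\max_r\ \lambda(r)\otimes M_i(r,r'),$$
and then the record is inspected. Player O wins if
$$U\big((\min(M_i,1))_i\big)\ \cup\ \{c: c\text{ is moved infinitely often}\}\ \in\ \mathrm{Acc}.\tag{3}$$

This is a counter game. A vertex stores the current state, at most two profiles and the record. The registers are those of $R$ and a new register $\tilde c$ for each $c\in C$. The new registers serve as outputs. Moves of I leave all values unchanged. Step $i$ updates $R$ by $\min(M_i,1)$. It simultaneously sets $\tilde c:=\max(c,\tilde c+1)$ if $c$ is moved, and $\tilde c:=\max(c,\tilde c)$ otherwise. Thus $\tilde c$ is unbounded exactly when $c$ belongs to the union in (3).

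The game has size $2^{O(N)}$ and at most $2d$ registers. Since $N=n^22^{\mathrm{poly}(k)}$, Proposition 6 solves it within the time bound of Theorem 2.

### 5.2 Correctness

Fix $K$ from Proposition 10. Call scales $s^0,s^1,\dots$ *adapted* to a play if
$$s^i_j=2+\#\{t\le i-2:\text{step }t\text{ has an event}\le j\}\quad(1\le j\le k),\qquad s^i_{k+1}\ge i+2.\tag{4}$$
These numbers are nondecreasing in $j$, so they do form scales. The first $k$ components of $s^i$ are known when $X_i$ is chosen.

**Lemma 11.** Consider a play with adapted scales. If $(q_i,A_i,q_{i+1})$ $K$-fits $x_i$ at scale $s^i$ for every $i$, then $U((A_i))$ equals the union in (3).

*Proof.* We have $\min(A_i,1)=\min(M_i,1)$. By Lemma 4(a), it suffices to show that an output is heavy exactly when it is moved infinitely often.

Let $j^*$ be the least event occurring infinitely often, or $k+1$ if there is none. Choose $t_0$ such that no smaller event occurs from step $t_0$ on.

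Suppose $c$ is moved finitely often. By Lemma 5 it stays at a position $j<j^*$ from $t_0$ on. Consider an edge of a step $i\ge t_0$ on a path ending in $c$.

If this edge had level greater than $j$, its endpoint would get a level greater than $j$. This property would persist along the path, since inspections truncate levels only at values $\ge j^*>j$. On reaching $c$ it would cause an event $\le j$, which is impossible. So the edge has level at most $j$ and weight at most $(s^i_j)^K$. By (4), these bounds are eventually constant. Hence $c$ is not heavy.

Suppose $c$ is moved infinitely often. Then $j^*\le k$ and $s^i_{j^*}\to\infty$. Take an event $j^*$ at a step $t\ge t_0$. Immediately afterwards all levels are at most $j^*$. When $c$ is next moved, its level exceeds $j^*$. Tracing the update rule backwards gives a path into $c$ containing an edge of level greater than $j^*$, in some step $i>t$. That edge has weight at least $s^i_{j^*}$. Since $t$ can be arbitrarily large, $c$ is heavy. ∎

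**Proposition 12.** $L(\mathcal A)$ has a uniformizer if and only if O wins $G_{\mathcal A}$.

*Proof.* Let $g$ be a uniformizer with modulus $\eta$. When I picks $X_i$, Player O defines $s^i$ by (4), taking
$$s^i_{k+1}=\max\big(i+2,\ \eta(|u_0\cdots u_{i-1}|)\big).$$
By Proposition 10(a), she chooses a word $u_i$ of length at least $s^i_{k+1}$ that $K$-matches $X_i$ at scale $s^i$.

Once $u_{i+1}$ is chosen, $g$ determines the output $v_i$ at the positions of $u_i$. The triple of the run on $(u_i,v_i)$ from $q_i$ $K$-fits some $x_i\in X_i$, and O plays this $x_i$. The word $(u_0u_1\cdots,v_0v_1\cdots)$ is an outcome of $g$, so it is accepted. By Lemma 11, O wins the play.

Conversely, let O have a winning strategy in $G_{\mathcal A}$. Cut the input into blocks $u_i$ of length $(i+2)^K$, and simulate a play using (4) with $s^i_{k+1}=i+2$. By Proposition 10(b), $u_i$ $K$-matches a profile $X_i$ at scale $s^i$. Use this profile as I's move.

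When the strategy picks $x_i\in X_i$, output a block $v_i$ such that the run on $(u_i,v_i)$ from $q_i$ $K$-fits $x_i$ at scale $s^i$. This block depends only on $u_0,\dots,u_{i+1}$, so the resulting map is continuous. By Lemma 11, all its outcomes are accepted. ∎

This proves the upper bound of Theorem 2 for arbitrary delay functions.

### 5.3 Truncation and constant delay

Let $B_t(u)$ be $\mathrm{Beh}(u)$ with all entries truncated at $t\ge1$. Then $B_t(uu')$ is determined by $B_t(u)$ and $B_t(u')$. Put
$$D_t=1+2^{\,n^2(t+2)^{d^2}}.$$
A word of length at least $D_t$ has two nonempty prefixes with the same $B_t$. Repeating the factor between them gives:

$(**)$ If $|u|\ge D_t$, there are arbitrarily long words $\hat u$ with $B_t(\hat u)=B_t(u)$.

For constant delay we use the reduction of [15]. Modify $G_{\mathcal A}$ by omitting the record and letting I pick the sets that equal $B_1(u)$ for infinitely many $u$. These sets are computable by reachability in the finite automaton that computes $B_1$. Player O wins if $U((M_i))\in\mathrm{Acc}$.

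Both simulations of Proposition 12 carry over, with equality of truncations in place of fitting. If O wins with a constant $f$, she represents each set by one fixed word of length at least $f(0)$. If she wins the modified game, she uses blocks of length $D_1$, for which $f(0)=2D_1$ suffices. In both directions the block lengths are bounded, so Lemma 4(b) replaces Lemma 11. Proposition 6 gives the stated time bound.

## 6. Proof of Theorem 1

Hardness is inherited from [9]. For the upper bound, the difficulty is that one bound $b$ must serve all plays, while a max-automaton judges each play separately. We let Player I restart the game.

### 6.1 Restarts

Add an input letter $\circlearrowleft$. Its occurrences cut a word into *segments*.

A continuous map $g$ on $\Sigma_I^\omega$ extends to a map $g^\circlearrowleft$ that treats each segment as a new play. On an infinite segment $\alpha$ it outputs $g(\alpha)$. On a finite segment $u$ it outputs the first $|u|$ letters of $g(ua^\omega)$, for a fixed $a\in\Sigma_I$. At each $\circlearrowleft$ it outputs a fixed letter. This map is continuous, and it has constant delay if $g$ does.

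Conversely, let $g$ be continuous over the extended alphabet, and let $w$ be a finite word ending in $\circlearrowleft$. For $\alpha\in\Sigma_I^\omega$, let $g_w(\alpha)$ be $g(w\alpha)$ without its first $|w|$ letters. The map $g_w$ is continuous.

**Lemma 13.** Let $S_1,S_2,\dots\subseteq(\Sigma_I\times\Sigma_O)^*$. Suppose that for every $w$ ending in $\circlearrowleft$ and every $i$, some outcome of $g_w$ has a prefix in $S_i$. Then some outcome of $g$ has, for every $i$, a word of $S_i$ directly after its $i$-th restart.

*Proof.* Start with $w_1={\circlearrowleft}$. Given $w_i$, choose $\alpha$ such that $(\alpha,g_{w_i}(\alpha))$ has a prefix in $S_i$. By continuity of $g$, a long enough prefix $u$ of $\alpha$ forces this word of $S_i$ on every continuation of $w_iu$. Put $w_{i+1}=w_iu{\circlearrowleft}$, and take the limit. ∎

### 6.2 The decision procedure

Let O add one of two colors to each of her letters. A *change point* is position 0 or a position whose color differs from the previous one. A colored word is *$b$-bounded* if every monochromatic factor has length at most $b$.

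We use the alternating-color lemma [10]. For each Prompt-LTL formula $\varphi$ there is an LTL formula $\mathrm{rel}(\varphi)$ of linear size such that, for all $b\ge1$:

- If $w$ satisfies $\varphi$ with bound $b$, then $w$, colored in alternating stretches of length $b$, satisfies $\mathrm{rel}(\varphi)$.
- If a $b$-bounded coloring of $w$ satisfies $\mathrm{rel}(\varphi)$, then $w$ satisfies $\varphi$ with bound $2b$.

Let $L'$ be defined by $\Phi$ with each $\varphi$ replaced by $\mathrm{rel}(\varphi)$, and with the automata ignoring colors. Call a uniformizer of $L'$ *$b$-bounded* if all its outcomes are. Since $\Phi$ is a positive combination, $L(\Phi,b)$ has a uniformizer for some $b$ if and only if $L'$ has a $b$-bounded uniformizer for some $b$.

Translate each $\mathrm{rel}(\varphi)$ into a deterministic parity automaton. Represent each priority by a counter that counts its occurrences. A product construction then gives a max-automaton $\mathcal A'$ for $L'$ with
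$$n\leq2^{2^{O(|\Phi|)}},\qquad k\leq2^{O(|\Phi|)}.$$
We let $\mathcal A'$ remember the last color. We also give it a counter $e$ that is reset at change points and incremented elsewhere.

Extend $\mathcal A'$ to an automaton $\mathcal A''$ with restarts. On $\circlearrowleft$ it returns to the initial state, resets the counters of $\mathcal A'$, and increments a new counter $y$. It accepts if

> $e$ is bounded, and either $y$ is unbounded or the acceptance condition of $\mathcal A'$ holds.

If $g$ is a $b$-bounded uniformizer of $L'$, then $g^\circlearrowleft$ is a uniformizer of $L(\mathcal A'')$.

Conversely, let $g$ be a uniformizer of $L(\mathcal A'')$. Every $g_w$ is a uniformizer of $L'$. Suppose none of them is $b$-bounded for any $b$. Apply Lemma 13, with $S_i$ the set of words containing a monochromatic factor of length $i$. This gives an outcome of $g$ on which $e$ is unbounded, a contradiction.

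So it suffices to apply Theorem 2 to $\mathcal A''$. Here $n^22^{\mathrm{poly}(k)}$ is doubly exponential in $|\Phi|$, so the running time is triply exponential.

### 6.3 The bounds

Take $B_t$ and $D_t$ from Section 5.3 for the automaton $\mathcal A'$. Put $D=D_1$, which is triply exponential in $|\Phi|$.

We apply the following transformation of a uniformizer $g$ twice. Given numbers $t_i\ge1$, cut the input into blocks $u_i$ of length $D_{t_i}$. Use $(**)$ to replace each $u_i$ by a word $\hat u_i$ with the same $B_{t_i}$. Let $\hat v_i$ be the corresponding block of $g(\hat u_0\hat u_1\cdots)$. Output a block $v_i$ such that the runs on $(u_i,v_i)$ and $(\hat u_i,\hat v_i)$ connect the same states and have the same matrix truncated at $t_i$.

A block contains a change point exactly when the $(e,e)$ entry of its matrix is $-\infty$. So $(u_i,v_i)$ contains one if $(\hat u_i,\hat v_i)$ does.

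*First application.* Let $g$ be a $b$-bounded uniformizer of $L'$. Take all $t_i=1$, and fix for each word of length $D$ one replacement of length at least $b$. The resulting map $g_1$ is continuous, and it is a uniformizer by Lemma 4(b). Every block contains a change point, so $g_1$ is $2D$-bounded.

*Second application.* Let $f$ be unbounded with $f(0)\ge2D$, and let $\eta$ be a modulus of $g_1$. Let $p_i$ denote the first position of block $i$. Put $t_0=1$, and let $t_{i+1}$ be the largest
$$t\in\{1\}\cup\{2D,2D+1,\dots\}\quad\text{with}\quad 2D_t\le\Lambda_f(p_i).$$
The $t_i$ are nondecreasing and tend to infinity. Transform $g_1$, choosing replacements with
$$|\hat u_i|\ge\max\big(2D,\ \eta(|\hat u_0\cdots\hat u_{i-1}|)\big).$$
Then $v_i$ depends only on $u_0,\dots,u_{i+1}$. Player O knows these blocks in round $p_i$, since $D_{t_i}+D_{t_{i+1}}\le\Lambda_f(p_i)$. So we have a strategy for the delay function $f$. By Lemma 4(b), its outcomes lie in $L'$.

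Again every block contains a change point. Moreover, no block contains $2D$ consecutive positions without one. This is clear if $t_i=1$. If $t_i\ge2D$, note that $e<2D$ throughout every outcome of $g_1$. So all entries in column $\hat e$ of the matrix of $(\hat u_i,\hat v_i)$ are less than $2D$. The same then holds for $(u_i,v_i)$, which excludes $2D$ consecutive increments of $e$.

All outcomes are therefore $4D$-bounded. Forgetting the colors gives a winning strategy in $\Gamma_f(L(\Phi,8D))$. ∎

## 7. The lower bounds of Theorem 2

A deterministic safety automaton is a max-automaton with one counter, which is incremented in the rejecting sink and must be bounded. So EXPTIME-hardness for fixed $k$ follows from [8], for both arbitrary and constant delay.

For 2EXPTIME-hardness, fix an alternating exponential-space machine with a 2EXPTIME-complete language [3]. On a given input, encode its configurations as words of length $W=2^p$, where $p$ is polynomial in the input length. These words begin and end with a boundary symbol, and the state is stored with the scanned symbol.

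We may assume that each configuration has successors numbered 0 and 1, and that halting configurations repeat forever. A configuration is *accepted* if the existential player can force reaching an accepting state from it. Each interior symbol of successor $\delta$ is a function $\rho_\delta$ of the old symbol and its two neighbors. Define also the copying rule $\rho_*(x,y,z)=y$.

**Encoding.** Divide a play into *cells* of $p$ letters and *rows* of $W$ cells. In each cell, I writes a configuration symbol. Player O writes a $p$-bit address, one bit per letter, and may mark the cell. Let $c_t$ be I's word in row $t$. At the start of that row, I also writes an instruction $\delta_t\in\{0,1,*\}$, and O writes a bit $b_t$.

An *error* is a pair $(t,j)$ with $0<j<W-1$ and
$$c_{t+1}(j)\ne\rho_{\delta_t}\big(c_t(j-1),c_t(j),c_t(j+1)\big).$$
Player I *obeys* if the following three conditions hold.

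- The word $c_0$ is the initial configuration.
- Every row begins and ends with the boundary symbol.
- If $c_t$ contains a universal state and $\delta_t\ne*$, then $\delta_t=b_{t'}$. Here $t'\le t$ is least such that $\delta_i=*$ for all $t'\le i<t$.

There is a nondeterministic finite automaton $\mathcal B$, constructible in polynomial time, that accepts the following nonempty prefixes.

1. Player O's addresses deviate from $0,1,2,\dots$ modulo $W$.
2. Two marked cells have different addresses.
3. The prefix consists of complete rows, I obeys in it, and its last row contains an accepting state, but it has no *certificate*.

A certificate means that the first two marked cells are interior cells of consecutive rows $t$ and $t+1$, and that the symbol of the second differs from $\rho_{\delta_t}$ applied to the first and its neighbors.

For conditions 1 and 2, the automaton guesses an offending bit. For condition 3, it recognizes row ends by the all-ones address, which is correct unless condition 1 applies. It then needs only constantly many symbols and polynomially bounded position counters.

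**If the machine rejects, O avoids all these prefixes with constant delay.** She writes correct addresses and, looking two rows ahead, marks the two cells of the first error. Whenever $c_t$ is a universal configuration that is not accepted, she lets $b_t$ name a successor that is not accepted.

Conditions 1 and 2 never apply. If a prefix of complete rows contains an error, it has a certificate. If it contains none and I obeys, then by induction all its rows are configurations that are not accepted. So condition 3 never applies either.

**If the machine accepts, every continuous map has an outcome with such a prefix.** Player I writes a computation without errors and follows a winning strategy of the existential player. He copies each universal configuration until the input so far determines O's bit in the row where that configuration first appeared. Then he applies that bit. He eventually writes an accepting state. If conditions 1 and 2 do not apply, a certificate would exhibit an error. So condition 3 applies.

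**The max-automaton.** Add restarts. Use one state and the counters $y$, $c$, and $x_q$ for each state $q$ of $\mathcal B$.

- On $\circlearrowleft$, increment $y$. Then set $x_q:=y$ for initial $q$, and $x_q:=0$ for all other $q$.
- On any other letter, simultaneously set each $x_{q'}$ to the maximum of $x_q$ over the transitions $q\to q'$ of $\mathcal B$ on that letter, where $\max\emptyset=0$. Then set $c$ to the maximum of $c$ and all $x_q$ with $q$ final.

The simultaneous update uses scratch copies of the counters. The automaton accepts if $c$ is bounded. This happens exactly when only finitely many segments have a prefix accepted by $\mathcal B$.

If the machine rejects, O applies her strategy to each segment and wins with constant delay. If it accepts, apply Lemma 13 with every $S_i=L(\mathcal B)$. Every continuous map then has an outcome on which $c$ is unbounded, so O wins for no delay function.

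As 2EXPTIME is closed under complement, both versions of the problem are 2EXPTIME-hard. This completes the proof of Theorem 2. ∎
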